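# Why Do Voting Rules Share Manipulation Thresholds? A Short Proof for the Perturbed Culture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why do rules as different as Young and Schulze, or Dodgson and Nanson, stop being coalitionally manipulable at the same level of agreement among voters? Durand (2026) determined this level for twenty rules in the Perturbed Culture. We give a short, self-contained proof of the whole theorem.

A single deviation, in which the challenger's supporters move the challenger to the top and the winner to the bottom, attains the threshold for fourteen rules. It leaves the challenger with one pairwise defeat and the sincere winner with at most $m-2$ equal ones, where $m$ is the number of candidates. For nine Condorcet rules, the threshold is the point where these two lists of defeats have the same norm: the maximum norm for the Maximin family, the sum norm for the Baldwin family. The other eleven rules need only elementary counts.

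## 1 Introduction

How much must voters agree before no coalition can profit from lying? In the Perturbed Culture, the answer is known for the standard ordinal voting rules. This paper shows that it follows from a small amount of counting, most of which is common to all the rules.

### 1.1 Motivation

In the Perturbed Culture (Williamson and Sargent 1967), a voter holds a fixed reference ranking with probability $\theta$ and a uniformly random ranking otherwise. The main theorem of Durand (2026) gives a critical value of $\theta$ for each of twenty rules. Large elections are almost always manipulable below that value and almost never above it.

The original proof passes through three strengthenings of the Condorcet winner, called Pair-Safe, Set-Safe and Resistant. It uses five lemmas to transfer conclusions from a neighborhood of the expected profile to finite electorates. It contains lengthy separate arguments for Young, Dodgson, Black, Copeland and Borda, and it imports three rules from Durand (2025). The thresholds themselves are simple fractions, which suggests a more direct route.

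### 1.2 Contributions

We prove the theorem for all twenty rules, with the same ranges of $m$ and arbitrary tie-breaking. No result of the two papers above is assumed. There are three simplifications.

*One deviation.* Our manipulators keep the sincere order of all candidates other than the winner and the challenger. This works for fourteen rules and removes the tuned mixtures of ballots for Borda and Black. All profiles are finite, so we need neither continuous versions of the rules nor a notion of stable manipulation.

*One criterion for two families.* A comparison of two norms gives both regimes for the Maximin and Baldwin families. It replaces the strengthened Condorcet notions and the computation of their own thresholds.

*Direct arguments for the hard cases.* For Young, deleting some manipulators replaces an auxiliary score with virtual voters. For Dodgson, one count replaces a swapping algorithm. For Copeland, two fixed ballots replace a circulant tournament. Our argument for Bucklin also repairs a small gap in the original (Appendix A.4).

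### 1.3 Related Work

The thresholds, the names of the families and the idea of reasoning near the expected profile are due to Durand (2025, 2026). We also keep several of his ingredients:

- the counts for non-manipulating voters;
- the first inequality of Lemma 3, which underlies his Maximin-like rules and Set-Safe winners;
- the ballots used against Baldwin;
- in substance, the arguments of Appendices A.2 and A.3, and the easy cases of Appendices A.1 and A.4.

The vote splitting for Plurality with Runoff also appears, under Impartial Culture, in de Panafieu, Durand and Perarnau (2026).

Our main deviation is the *trivial manipulation* of Durand (2015). The path property of Ranked Pairs and Schulze used in Lemma 3 is well known (see Holliday and Pacuit 2023). Homan and Hemaspaandra (2009) and McCabe-Dansted, Pritchard and Slinko (2008) observed that random profiles contain enough adjacent pairs for no Dodgson swap to be wasted. Aazami and Bray (2025) use norms of margins for a different purpose, to connect Slater, Kemeny and Ranked Pairs.

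### 1.4 Limitations

We reprove the main theorem, and not the other results of Durand (2026), such as the immunity criteria valid in every profile. Each rule's definition must still be consulted, and five rules need a deviation of their own: Baldwin, Copeland, Plurality with Runoff, Bucklin and Veto.

### 1.5 Roadmap

Section 2 gives the definitions and removes the randomness. Section 3 contains the common count, the norm criterion and the main theorem. Section 4 lists open directions. The technical appendix treats the remaining eleven rules.

## 2 Framework

### 2.1 Voting Theory and Model

A *profile* $P$ lists the strict rankings of $n$ voters over the candidates $1,\dots,m$, with $m\ge3$. Rankings are written from best to worst. A rule $f$ is *coalitionally manipulable* (CM) in $P$ if some voters can change their ballots and obtain a winner whom they all prefer to $f(P)$.

All voters carry the same positive weight, which we choose in Section 2.3. Let $N(c,e)$ be the number of voters ranking $c$ above $e$. The *margin* $\Delta(c,e)$ is the total weight of these voters minus that of the others. We say that $c$ *beats* $e$, and write $c\to e$, if $\Delta(c,e)>0$. A *Condorcet winner* beats every other candidate. We write $x^+=\max(x,0)$.

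In the *Perturbed Culture* with parameter $\theta\in(0,1]$, the voters are independent. Each has the *reference ranking* $(1,\dots,m)$ with probability $\theta$ and otherwise draws a ranking uniformly. A number $\theta_c(f,m)\in[0,1]$ is the *critical concentration parameter* if, as $n\to\infty$, the probability that $f$ is CM tends to $1$ for $\theta<\theta_c(f,m)$ and to $0$ for $\theta>\theta_c(f,m)$.

### 2.2 Voting Rules

Ties may be broken in any way.

**Score-based rules.**

- *Plurality* maximizes first places, and *Veto* minimizes last places.
- *Borda* maximizes $B(c)=\sum_{e\ne c}\Delta(c,e)$. This is twice the excess of the usual Borda score over its average.
- *Maximin* maximizes $\min_{e\ne c}\Delta(c,e)$.
- *Copeland* awards one point per pairwise victory and $\alpha\in[0,1]$ per tie.
- *Bucklin* minimizes the median position $\mu$, then maximizes the number of appearances in the first $\mu$ positions.

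**Penalty-based rules.**

- *Young* minimizes the number of voters whose deletion makes $c$ a Condorcet winner, taken to be $n+1$ if no deletion does.
- *Dodgson* minimizes the number of adjacent swaps in ballots that make $c$ a Condorcet winner.
- *Simplified Dodgson* minimizes $\sum_{e\ne c}(\lfloor n/2\rfloor+1-N(c,e))^+$.
- *Kemeny* and *Slater* elect the head of a ranking of least total cost. Placing $c$ above $e$ costs $N(e,c)$ for Kemeny. For Slater it costs $1$, $\frac12$ or $0$ according as $e$ beats, ties or loses to $c$.

**Elimination rules.** Scores are recomputed among the remaining candidates at each round.

- *IRV*, *Baldwin* and *Coombs* discard one worst candidate for Plurality, Borda and Veto, respectively.
- *Nanson* and *Kim–Roush* discard all candidates worse than average for Borda and Veto, respectively.
- *Plurality with Runoff* holds a pairwise contest between the two Plurality leaders.

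In the first five of these rules, a candidate strictly better than average survives the round.

**Other Condorcet rules.**

- *Black* elects the Condorcet winner if there is one, and otherwise applies Borda.
- *Ranked Pairs* scans the edges $(c,e)$ by decreasing margin, locks each one that closes no cycle, and elects the source.
- *Schulze* elects a candidate $w$ such that, for each $c$, the strongest path from $w$ to $c$ is at least as strong as any path back. The strength of a path is its smallest margin.

It is classical, and immediate from these definitions, that Maximin, Copeland, the five penalty-based rules, Baldwin, Nanson and the last three rules elect the Condorcet winner when there is one.

### 2.3 From Random to Typical Profiles

If $\theta=1$, the voters are unanimous, so every rule other than Veto elects $1$ and is not CM. For Veto, the theorem claims nothing at $\theta=1$. We therefore fix $\theta<1$, give each voter the weight $1/((1-\theta)n)$, and set

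$$t=\frac{\theta}{1-\theta}.$$

Call a sequence of $n$-voter profiles $(P_n)$ *typical* if, apart from a weight $o(1)$, the profile $P_n$ consists of:

- a *uniform block* of weight $1$, spread evenly over all rankings;
- a *reference block* of weight $t$, with ranking $(1,\dots,m)$.

Say that $f$ has *threshold* $\tau\in[0,\infty]$ if, along every typical sequence and for all large $n$, it is CM in $P_n$ when $t<\tau$ and is not when $t>\tau$.

By the strong law of large numbers, the initial segments of an infinite random electorate almost surely form a typical sequence. By bounded convergence, a rule with threshold $\tau$ therefore has

$$\theta_c(f,m)=\frac{\tau}{1+\tau},\tag{1}$$

read as $1$ when $\tau=\infty$.

From now on, $P=P_n$ belongs to a typical sequence. **We omit additive $o(1)$ terms from equalities and weak inequalities between weights.** These terms come from $P_n$ and from rounding prescribed weights to whole voters, so they are uniform over the manipulators' ballots. Each conclusion rests on finitely many strict inequalities between constants, and so holds exactly for large $n$.

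## 3 Theoretical Results

We first bound what any coalition can do and exhibit a deviation that meets the bounds (Section 3.1). We then treat nine rules together (Section 3.2) and state the main theorem (Section 3.3).

### 3.1 Loyal Voters and the Trivial Deviation

Restrict $P$ to any set of at least two candidates containing $1$. The uniform block favors nobody. Hence $1$ is the Condorcet winner, leads strictly for Plurality and Borda, and has fewer last places than average. Thus $f(P)=1$ for all our rules, except possibly Bucklin and Veto.

Fix a challenger $d\ne1$. The voters who prefer $d$ to $1$ form the *coalition*, which has weight $\frac12$. The others are *loyal*. A *$d$-deviation* is a profile obtained from $P$ by changing only coalition ballots. When $f(P)=1$, the rule is CM exactly when some $d$ wins some $d$-deviation.

Let $K$ be a set of $k$ candidates containing $1$ and $d$, and let $e$ denote any other member of $K$.

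**Table 1.** Contribution of the loyal voters of the uniform block.

| | $c=1$ | $c=d$ | $c=e$ |
|---|:-:|:-:|:-:|
| First places of $c$ within $K$ | $1/k$ | $0$ | $1/(2k)$ |
| Last places of $c$ within $K$ | $0$ | $1/k$ | $1/(2k)$ |
| Margin of $1$ over $c$ | | $1/2$ | $1/6$ |
| Margin of $d$ over $c$ | $-1/2$ | | $-1/6$ |

For the first two rows, a voter with $1$ first or $d$ last is loyal, and a voter with $d$ first or $1$ last is not. Exchanging $1$ and $d$ shows that half of the voters with $e$ first, or with $e$ last, are loyal. For the last two rows, the loyal orders on $\{1,d,e\}$ are $(1,d,e)$, $(1,e,d)$ and $(e,1,d)$, each of weight $\frac16$.

The reference block is entirely loyal. It adds $t$ to the first places of $1$, to the last places of $\max K$, and to $\Delta(i,j)$ for all $i<j$.

**Definition.** The *trivial deviation* $Q^*$ is the $2$-deviation in which every coalition member moves $2$ to the top and $1$ to the bottom, keeping the other candidates in their sincere order.

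**Lemma 1.** *In every $d$-deviation, for all $e\notin\{1,d\}$,*

$$\Delta(1,d)\ge t,\qquad \Delta(1,e)\ge t-\tfrac13,\qquad \Delta(d,e)\le t+\tfrac13.$$

*In $Q^*$, these are equalities with $d=2$, and $\Delta(i,j)=t$ for $3\le i<j$.*

*Proof.* Add the reference block to Table 1. The coalition contributes between $-\frac12$ and $\frac12$ to each margin, and $Q^*$ attains the relevant extremes. The margins among $3,\dots,m$ are the same in $Q^*$ as in $P$. ∎

### 3.2 The Maximin and Baldwin Families

By Lemma 1, the challenger cannot avoid a defeat of size $t$. Candidate $1$ suffers at worst $m-2$ defeats of size

$$a=\left(\tfrac13-t\right)^+.$$

A rule that looks at the worst defeat should thus compare $t$ with $a$. A rule that adds up defeats should compare $t$ with $(m-2)a$.

To make this precise, define the vectors of defeats and victories of $c$ by

$$D(c)=\big(\Delta(e,c)^+\big)_{e\ne c},\qquad V(c)=\big(\Delta(c,e)^+\big)_{e\ne c}.$$

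Attach a norm $\lVert\cdot\rVert$ and a constant $\kappa$ to each family:

- *Maximin family* (Maximin, Young, Ranked Pairs, Schulze): the maximum norm, and $\kappa=1$.
- *Baldwin family* (Simplified Dodgson, Dodgson, Kemeny, Nanson, Baldwin): the sum norm, and $\kappa=m-2$.

In every $d$-deviation, Lemma 1 gives

$$\lVert D(1)\rVert\le\kappa a,\qquad \lVert D(d)\rVert\ge\Delta(1,d)\ge t.\tag{2}$$

In $Q^*$, when $t<\frac13$, it gives, for all $j\ge3$,

$$\lVert D(1)\rVert=\kappa a,\qquad \lVert V(1)\rVert=\lVert D(2)\rVert=t,\qquad \lVert D(j)\rVert\ge\Delta(2,j)=t+\tfrac13.\tag{3}$$

The next two lemmas connect the rules to these norms.

**Lemma 2.** *Maximin, Young, Simplified Dodgson and Dodgson each minimize a penalty $p$ such that:*

1. *$p(c)\ge\lVert D(c)\rVert$ for every $c$, in every profile;*
2. *$p(2)\le t$ in $Q^*$;*
3. *$p(1)\le\kappa a$ in every $d$-deviation, provided that $t>\kappa a$.*

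*Proof.* For Maximin, take $p(c)=\lVert D(c)\rVert$ and apply Lemma 1. For the other rules, let $\varepsilon>0$ be arbitrarily small.

For Young, let $p$ be the Young penalty times the weight of one voter. Deleting a weight $x$ moves each margin by at most $x$, which gives item 1. In $Q^*$, deleting a weight $t+\varepsilon$ of voters with the reference ranking leaves $\Delta(2,1)=\varepsilon$ and $\Delta(2,j)=\frac13-\varepsilon$ for $j\ge3$. This gives item 2. The first two bounds of Lemma 1 count the whole coalition against $1$. Deleting a weight $a+\varepsilon<\frac12$ of the coalition raises both bounds by $a+\varepsilon$ and makes them positive. This gives item 3.

For the two Dodgson rules, multiply the penalty by twice the weight of one voter. A swap then costs exactly the amount by which it moves one margin, and

$$\lVert D(c)\rVert\le p_{\text{Simplified Dodgson}}(c)\le p_{\text{Dodgson}}(c).$$

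It remains to prove items 2 and 3 for Dodgson. For item 2, swap $1$ and $2$ in a weight $(t+\varepsilon)/2$ of the reference block.

For item 3, note that $a<1/m$, since either $a=0$ or $\frac13=t+a>(m-1)a$. For each $e\notin\{1,d\}$, a weight $1/m$ of the uniform block ranks $e$ immediately above $1$, and half of these voters are loyal. We can therefore swap $e$ and $1$ in a weight $(a+\varepsilon)/2$ of loyal ballots. Doing so for every $e$ makes $1$ the Condorcet winner at cost $(m-2)(a+\varepsilon)$. ∎

**Lemma 3.** *In every profile, the winner $w$ of Ranked Pairs, Schulze, Kemeny or Nanson satisfies*

$$\Delta(c,w)\le\lVert D(c)\rVert\quad\text{for all }c\ne w,\qquad\text{and}\qquad \lVert D(w)\rVert\le\lVert V(w)\rVert.$$

*The first inequality also holds for Baldwin.*

*Proof.* For Ranked Pairs and Schulze, suppose that $c$ beats $w$. Then some path from $w$ to $c$ has all its margins at least $\Delta(c,w)$. For Schulze this follows from the definition. For Ranked Pairs it is the reason why $(c,w)$ was not locked. The last edge of this path is a defeat of $c$ and its first edge is a victory of $w$, which gives both inequalities.

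For the other rules, suppose that $\Delta(c,w)>\lVert D(c)\rVert$. Then $\sum_{e\in T}\Delta(c,e)>0$ for every set $T$ of opponents of $c$ that contains $w$. Under Baldwin and Nanson, $c$ thus survives every round in which $w$ takes part. Under Kemeny, moving $c$ to the top improves any ranking headed by $w$. In both cases $w$ cannot win, a contradiction.

Finally, $\lVert V(w)\rVert-\lVert D(w)\rVert=B(w)$. This is nonnegative for Nanson because $w$ survives the first round. It is nonnegative for Kemeny because moving $w$ to the bottom does not improve the optimal ranking. ∎

**Proposition 4.** *For large $n$, each rule of the two families is CM if $t<\kappa a$ and is not CM if $t>\kappa a$. Its threshold is therefore $\frac{\kappa}{3(\kappa+1)}$.*

*Proof.* Let $t>\kappa a$ and consider any $d$-deviation. By (2), we have $p(1)<p(d)$ for the rules of Lemma 2, and $\Delta(1,d)>\lVert D(1)\rVert$ for those of Lemma 3. So $d$ does not win.

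Let $t<\kappa a$, so that $t<\frac13$, and apply (3) in $Q^*$. For the rules of Lemma 2, we have $p(2)\le t$, and all other penalties are larger. For Ranked Pairs, Schulze, Kemeny and Nanson, the first inequality of Lemma 3 with $c=2$ excludes every $j\ge3$, and the second excludes $1$. So $2$ wins.

For Baldwin, we must ensure that $1$ is the candidate discarded first. Let a weight $t$ of the coalition for $2$ vote $(m,\dots,1)$, which cancels the reference block in every margin. Split the remaining weight $\frac12-t$ equally between $(2,3,\dots,m,1)$ and $(2,m,\dots,3,1)$. By Table 1 and symmetry, for distinct $i,j\ge3$,

$$\Delta(1,2)=t,\qquad \Delta(2,j)=\Delta(j,1)=a,\qquad \Delta(i,j)=0.$$

Hence $B(1)=t-\kappa a<0$, $B(j)=0$ and $B(2)>0$. Candidate $1$ is discarded, and $2$ wins as the Condorcet winner of those who remain. ∎

### 3.3 Critical Concentration Parameters

Appendix A finds the thresholds of the other eleven rules by elementary counts. Together with Proposition 4 and Equation (1), this proves the main theorem.

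**Theorem 5** (Durand 2026). *Let $m\ge3$, with $m\ge4$ for Slater and $m\ge5$ for Copeland. Whatever the tie-breaking, every rule of Section 2.2 has a critical concentration parameter, whose value is listed in Table 2.*

**Table 2.** Thresholds and critical concentration parameters.

| Rule | Threshold $\tau$ | $\theta_c(f,m)$ | Proof |
|---|:-:|:-:|:-:|
| IRV | $0$ | $0$ | A.2 |
| Maximin, Ranked Pairs, Schulze, Young | $\frac16$ | $\frac17$ | Prop. 4 |
| Plurality with Runoff | $\frac{m-3}{4m}$ | $\frac{m-3}{5m-3}$ | A.2 |
| Baldwin, Nanson, Kemeny, Dodgson, Simplified Dodgson | $\frac{m-2}{3(m-1)}$ | $\frac{m-2}{4m-5}$ | Prop. 4 |
| Black, Slater, Copeland | $\frac13$ | $\frac14$ | A.1 |
| Plurality | $\frac{m-2}{2m}$ | $\frac{m-2}{3m-2}$ | A.2 |
| Coombs | $\frac{m-1}{2m}$ | $\frac{m-1}{3m-1}$ | A.3 |
| Bucklin | $\frac{m-2}{m}$ | $\frac{m-2}{2m-2}$ | A.4 |
| Borda | $\frac{m-2}{3}$ | $\frac{m-2}{m+1}$ | A.1 |
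| Kim–Roush | $\frac{m-2}{2}$ | $\frac{m-2}{m}$ | A.3 |
| Veto | $\infty$ | $1$ | A.5 |

Two observations that accompany the original theorem also follow.

*Speed of convergence.* A conclusion valid eventually along every typical sequence holds for all large profiles whose weights are within some fixed $\eta>0$ of their limits. Otherwise, counterexamples could be assembled into a typical sequence. Hoeffding's inequality then shows that the convergence is exponentially fast.

*Condorcet notions.* Evaluated with Table 1, the conditions in Durand (2026) for $1$ to be a Super, Pair-Safe, Set-Safe or Resistant Condorcet winner read $t>0$, $t>a$, $t>(m-2)a$ and $t>\frac13$. These notions thus have the same thresholds as IRV, Maximin, Baldwin and Black, respectively.

## 4 Future Work

Lemma 3 does not depend on the model, and Lemma 2 only needs certain ballots to be plentiful. The norm comparison may therefore be useful in other models, such as that of Mallows, where the defeats of the sincere winner are no longer equal. At the threshold itself, the $o(1)$ terms decide the outcome, and a finer analysis is needed.

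# Technical Appendix

## A Proofs for the Remaining Rules

Recall that the total weight is $1+t$ and that the coalition has weight $\frac12$. Margins come from Lemma 1. First and last places come from Table 1 and the reference block. Throughout, $j$ denotes a candidate with $j\ge3$.

### A.1 Borda and the Black Family

**Borda.** In every $d$-deviation,

$$B(1)-B(d)\ge 2t-\tfrac23(m-2),$$

with equality in $Q^*$. So $d$ cannot win if $t>\frac{m-2}3$. If $t<\frac{m-2}3$, then in $Q^*$ we have $B(2)>B(1)$ and

$$B(j)\le-2t+(m-3)t<(m-3)t+\tfrac{m-2}3=B(2).$$

So $2$ wins.

**Black, Slater and Copeland.** If $t>\frac13$, candidate $1$ is the Condorcet winner of every $d$-deviation, so these rules are not CM. Let $t<\frac13$. The majority edges of $Q^*$ are then $1\to2$, the edges $2\to j\to1$, and the edges $i\to j$ for $3\le i<j$.

*Black.* There is no Condorcet winner in $Q^*$. Since $t<\frac13\le\frac{m-2}3$, the Borda winner is $2$.

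*Slater, $m\ge4$.* In $Q^*$, the ranking $(2,\dots,m,1)$ contradicts only the edge $1\to2$. A ranking headed by $1$ contradicts at least $m-2\ge2$ edges. A ranking headed by $j$ contradicts $2\to j$, and also an edge of the cycle $1\to2\to i\to1$, where $i\notin\{1,2,j\}$. So $2$ wins.

*Copeland, $m\ge5$.* Split the coalition for $2$ equally between

$$(2,4,5,3,6,\dots,m,1)\qquad\text{and}\qquad(2,5,3,4,6,\dots,m,1).$$

The margins involving $1$ or $2$ are as in $Q^*$. Moreover, $\Delta(3,4)=\Delta(4,5)=t>0$ and $\Delta(5,3)=\frac12-t>0$, and $3$ beats every $j\ge6$. Thus $2$ has $m-2$ victories, while every other candidate has at least two defeats and so at most $m-3$ points. So $2$ wins. ∎

### A.2 IRV, Plurality and Plurality with Runoff

In every $d$-deviation, and within any $k$ candidates including $1$ and $d$, the first places have weight:

- at least $t+\frac1k$ for $1$;
- at most $\frac12$ for $d$;
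- at most $\frac12+\frac1{2k}$ for $d$ and any third candidate together.

**IRV.** Since $t+\frac1k>\frac{1+t}k$, candidate $1$ survives as long as $d$ remains. So $d$ cannot win, for any $t>0$.

**Plurality.** If $t+\frac1m>\frac12$, then $d$ cannot win. If $t+\frac1m<\frac12$, then $2$ wins $Q^*$, where $1$, $2$ and $j$ have scores $t+\frac1m$, $\frac12$ and $\frac1{2m}$.

**Plurality with Runoff.** Since $1$ beats $d$, a victory of $d$ requires a runoff between $d$ and a third candidate. This forces $2(t+\frac1m)\le\frac12+\frac1{2m}$, which fails if $t>\frac{m-3}{4m}$.

Let $t<\frac{m-3}{4m}$, and put $x=t+\frac1{2m}+\varepsilon$ with $\varepsilon>0$ small. A weight $x$ of the coalition for $2$ ranks $3$ first, and the rest ranks $2$ first. Candidates $2$ and $3$ obtain $\frac12-x$ and $x+\frac1{2m}$ first places. Both amounts exceed the score $t+\frac1m$ of candidate $1$ and the score $\frac1{2m}$ of any other candidate. Candidate $2$ wins the runoff because

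$$\Delta(2,3)=\left(t-\tfrac16\right)+\left(\tfrac12-2x\right)=\tfrac{m-3}{3m}-t-2\varepsilon>0.$$

∎

### A.3 Coombs and Kim–Roush

Consider a $d$-deviation and a round whose set $K$ of $k$ candidates includes $1$ and $d$. Candidate $1$ has at most $\frac12$ last places. Candidate $\max K$ has at least $t+\frac1{2k}\ge t+\frac1{2m}$, and the average is $\frac{1+t}k\ge\frac{1+t}m$. So $1$ survives every such round, and $d$ cannot win, if

$$t+\tfrac1{2m}>\tfrac12\quad\text{(Coombs)},\qquad\qquad \tfrac{1+t}m>\tfrac12\quad\text{(Kim–Roush)}.$$

Suppose that the relevant inequality is strictly reversed, and consider $Q^*$. In the first round, $1$ has $\frac12$ last places, every other candidate has at most $\max(\frac1m,t+\frac1{2m})$, and the average is $\frac{1+t}m$. So $1$ is discarded at once.

In any round with $k$ candidates including $2$ and some $j$, only loyal voters of the uniform block rank $2$ last. The weight of those who do is at most $\frac1k<\frac{1+t}k$. So $2$ is never discarded, and wins. ∎

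### A.4 Bucklin

Candidate $1$ has $t+\frac1m$ first places in $P$. If $t>\frac{m-2}m$, this is a strict majority. Then $1$ wins, and none of these voters joins a coalition, so the rule is not CM.

Let $t<\frac{m-2}m$. If the sincere winner is some $w\ne1$, the voters who prefer $1$ to $w$ have weight $t+\frac12$. They are a strict majority, and they elect $1$ by ranking it first.

If the sincere winner is $1$, let the coalition for $2$ move $2$ to the top, which raises no other candidate. In addition, let a weight $\varepsilon$ of the voters with ranking $(2,1,3,\dots,m)$ exchange $1$ and $3$, where $0<\varepsilon<\min(t,1/m!)$. Every candidate then has less than half of the first places. The appearances in the top two positions have weight:

- at least $t+\max(\frac12,\frac2m)$ for $2$;
- at most $t+\frac2m-\varepsilon$ for $1$;
- at most $\frac2m+\varepsilon$ for each $j$.

The first amount is a strict majority and exceeds the others, so $2$ wins. ∎

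*Remark.* In Durand (2026), the whole coalition casts $(2,m,\dots,3,1)$, and the count omits the second places that these ballots give to $m$. In the top two positions, $m$ then has weight $\frac12+\frac1m$, against $t+\frac12+\frac1{m(m-1)}$ for $2$. That deviation therefore fails for small $t$. The argument above shows that the stated threshold is nevertheless correct.

### A.5 Veto

Choose $c\in\{1,2\}$ different from the sincere winner, and let $0<\varepsilon<\min(t,1/m!)$. Take a weight $\varepsilon$ of the voters who rank $c$ first and $m$ last. Let them spread their last places evenly over the candidates other than $c$.

Candidate $c$ still has $\frac1m$ last places. Candidate $m$ has at least $\frac1m+t-\varepsilon$, and every other candidate has $\frac1m+\frac{\varepsilon}{m-1}$. So $c$, the favorite of all these voters, wins. The rule is therefore CM for every $t>0$. ∎
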